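# Short Proofs of Tight Bounds for Clique-Width Generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekan and Kratsch [MFCS 2023] proved that multi-clique-width (mcw) exceeds fusion-width (fw) by at most one. They also showed that eight problems have the same optimal running time under one or both of these parameters as under clique-width. We give shorter, self-contained proofs of their three main theorems, quoting the same lower bounds as they do. The inequality $\mathrm{mcw}\le\mathrm{fw}+1$ follows from one induction. For Max Cut, Edge Dominating Set, and Hamiltonian Cycle, we read a sparse network off the given fuse-expression, on which each problem becomes a few local constraints. This needs no glue-expressions, rewriting rules, or representative sets. The four single-exponential algorithms for multi-clique-width are instances of one recursion.

## 1 Introduction

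Fine-grained parameterized complexity asks for the best possible dependence of a running time on a parameter of the input. Treewidth and clique-width are two standard choices. Clique-width also covers dense graphs, but it can be exponentially larger than treewidth [7]. Fürer studied two variants that avoid this loss. Fusion-width [14], which goes back to Courcelle and Makowsky [9], allows all vertices of one label to be merged. Multi-clique-width [15] allows a vertex to hold several labels. Both are at most the clique-width and at most the treewidth plus two.

Chekan and Kratsch [6] proved three main theorems about these parameters, and we reprove all three. The first compares the parameters.

**Theorem 1.** *Every graph $G$ satisfies $\mathrm{mcw}(G)\le \mathrm{fw}(G)+1$. A fuse-$k$-expression $\phi$ of $G$ can be converted into a multi-$(k+1)$-expression of $G$ in time polynomial in $|\phi|$ and $k$.*

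The proof in [6] normalizes the expression, builds an expression with $2k$ labels whose correctness is taken from Fürer's work, and then merges labels in pairs. We keep the underlying idea of creating a vertex only at its last fusion, with the help of one spare label. What we add is an invariant that lets us translate the given expression node by node, so the three stages become one induction.

**Theorem 2.** *Given a multi-$k$-expression of a graph, one can solve*

- *Dominating Set in time $O^*(4^k)$,*
- *$q$-Coloring, for fixed $q\ge3$, in time $O^*((2^q-2)^k)$,*
- *Connected Vertex Cover in time $O^*(6^k)$,*
- *Connected Dominating Set in time $O^*(5^k)$.*

*These bounds are tight under SETH. Chromatic Number can be solved in time $n^{2^{O(k)}}$, which is tight under ETH.*

As in [6], the two connectivity algorithms are randomized, with no false positives and with false negatives of probability at most $1/2$. The original proof adapts four separate clique-width algorithms for the first four items. We derive these items from one lemma on counting homomorphisms, which needs no fast convolution.

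**Theorem 3.** *Given a fuse-$k$-expression of a graph, one can solve Max Cut, Edge Dominating Set, and Hamiltonian Cycle in time $n^{O(k)}$. These bounds are tight under ETH.*

This theorem takes up most of [6], and here the saving is largest. The original proof uses fourteen rewriting rules to reach a *reduced glue-expression*. It then extends three dynamic programs to a new operation, which for Hamiltonian Cycle requires a long case analysis of red-blue Eulerian trails. We instead regard the label classes of the given expression as a forest and reverse the arcs below every last fusion. The result represents each edge of the graph by a unique path. One textbook dynamic program then solves all three problems.

**Related Work.** Bergougnoux, Chekan, and Kratsch [2] recently gave $n^{O(k)}$ algorithms for Hamiltonian Cycle and Edge Dominating Set on multi-$k$-expressions. With Theorem 1, this is a second proof of two parts of Theorem 3. Their Hamiltonian Cycle algorithm still relies on the representative sets of [3]. They also showed that, under ETH, Max Cut has no such algorithm on multi-expressions. Our argument reproves both of their algorithmic results (Remark 7).

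Several of our tools are borrowed.

- Our networks are a form of the DAG compressions of Bannach, Marwitz, and Tantau [1]. Using two copies of the DAG is known from shortest-path algorithms [1, 5].
- Discarding redundant joins goes back to Courcelle and Olariu [10].
- Tours are described by connected Eulerian flows in [8, 16], and Mannens et al. [23] compute connected flows on graphs of small treewidth. Certifying connectivity by a second flow is due to Gavish and Graves [18].
- Ganian et al. [17] introduced signature sets to decide the existence of homomorphisms on clique-expressions. Lemma 8 is a counting version of their algorithm for multi-expressions.
- Our applications of Lemma 8 use inclusion–exclusion for domination [25] and Cut&Count [11], with the colors used in [19]. For Chromatic Number we use the records of Kobler and Rotics [21], as does [6].

**Organization.** Section 2 fixes notation, and Section 3 proves Theorem 1. Section 4 constructs the network that Section 5 uses to prove Theorem 3. Section 6 proves Theorem 2, and Section 7 concludes.

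## 2 Preliminaries

Let $[k]=\{1,\dots,k\}$ and $[k]_0=[k]\cup\{0\}$. The input graph $G$ is simple and has $n$ vertices.

A *fuse-$k$-expression* builds a graph in which every vertex has one label from $[k]$. It uses five operations:

1. $v\langle i\rangle$ introduces a vertex $v$ with label $i$.
2. $\oplus$ takes the disjoint union of two graphs.
3. The join $\eta_{i,j}$, for $i\ne j$, adds all edges between labels $i$ and $j$.
4. $\rho_{i\to j}$ changes label $i$ to $j$.
5. $\theta_i$ replaces the nonempty set of vertices of label $i$ by one new vertex of label $i$. The new vertex is adjacent to every remaining vertex that had a neighbor in this set.

A *$k$-expression* is a fuse-$k$-expression without the last operation.

In a *multi-$k$-expression*, every vertex holds a subset of $[k]$, and there is no fusion. The operation $v\langle S\rangle$ introduces a vertex with label set $S$. The operation $\rho_{i\to S}$ replaces label $i$ by the possibly empty set $S$ wherever it occurs. The join $\eta_{i,j}$ connects all holders of $i$ to all holders of $j$, and is allowed only if no vertex holds both. The parameters $\mathrm{fw}(G)$ and $\mathrm{mcw}(G)$ are the least $k$ for which $G$ has an expression of the respective kind.

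We view an expression as a rooted tree. For a node $t$, let $G_t$ be the labeled graph built at $t$, and let $U_t(i)$ be the set of its vertices holding label $i$. If $t$ has just one child, we call that child $t'$.

**Complexity.** The notation $O^*$ hides factors polynomial in the input size. In Theorems 2 and 3 we follow the convention of [6] that the given expression $\phi$ has size polynomial in $n$. Without it, the running times gain a factor polynomial in $|\phi|$.

**(Strong) Exponential Time Hypothesis.** The following lower bounds are known for graphs given with a $k$-expression.

- Under SETH, none of the bases $4$, $2^q-2$, $6$, and $5$ in Theorem 2 can be lowered by any $\varepsilon>0$. See [20] for the first, [22] for the second, and [19] for the last two.
- Under ETH, for no computable $f$ can Max Cut, Edge Dominating Set [12], or Hamiltonian Cycle [13] be solved in time $f(k)n^{o(k)}$, or Chromatic Number in time $f(k)n^{2^{o(k)}}$ [13].

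A $k$-expression is both a fuse-$k$-expression and a multi-$k$-expression. All tightness claims follow, and only the upper bounds remain to be proved.

## 3 Relation Between Fusion-Width and Multi-Clique-Width

Fix a fuse-$k$-expression $\phi$ of $G$. A *class* is a pair $(t,i)$ with $U_t(i)\neq\emptyset$. If $t$ has parent $p$, the *successor* of $(t,i)$ is $(p,j)$ when $p$ is a $\rho_{i\to j}$-node, and $(p,i)$ otherwise. A class is a *predecessor* of its successor. The classes obtained from $c$ by taking successors one or more times *follow* $c$.

We call $(t,i)$ a *fuse class* if $t$ is a $\theta_i$-node. A class is *pending* if some fuse class follows it, and *settled* otherwise. A class therefore has the same status as its successor, unless that successor is a fuse class. We use the same two words for the label and the vertices of a class.

**Proof of Theorem 1.** For every node $t$, let $M_t$ be the subgraph of $G_t$ induced by the settled vertices, labeled as follows:

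> *A vertex holds its own label, and the label of every pending class at $t$ in which it has a neighbor in $G_t$.*

At the root nothing is pending, so there $M_t=G$. We build each $M_t$ by induction, using the labels $[k]\cup\{\star\}$. We temporarily allow the empty graph.

*Introduce $v\langle i\rangle$.* The graph $M_t$ is $v\langle\{i\}\rangle$ if $i$ is settled, and empty otherwise.

*Union.* No status changes, so $M_t$ is the union of the graphs of the two children.

*Relabel $\rho_{i\to j}$.* The classes being merged have the same status. A vertex lies in the merged class exactly if it lay in one of the parts, and the same holds for having a neighbor in it. So $M_t=\rho_{i\to\{j\}}(M_{t'})$.

*Join $\eta_{i,j}$.* If one of the two labels is unused or both are pending, then $M_t=M_{t'}$. If both are settled, then $M_t=\eta_{i,j}(M_{t'})$. This join is allowed because each vertex holds just one settled label. If $i$ is settled and $j$ is pending, or vice versa by symmetry, the only change is that every vertex of $U_t(i)$ now has a neighbor of label $j$. So $M_t=\rho_{i\to\{i,j\}}(M_{t'})$.

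*Fuse $\theta_i$.* The class $(t',i)$ is pending. If $(t,i)$ is also pending, then $M_t=M_{t'}$. Otherwise the new vertex $w$ is settled, and its settled neighbors are exactly the holders of $i$ in $M_{t'}$. Let $S$ be the set of labels pending at $t$ in whose classes $w$ has a neighbor. Then $i\notin S$, and
$$M_t=\rho_{\star\to\{i\}}\circ\rho_{i\to\emptyset}\circ\eta_{i,\star}\bigl(M_{t'}\oplus w\langle S\cup\{\star\}\rangle\bigr).$$
The join is allowed because only $w$ holds $\star$, and $w$ does not hold $i$.

Finally, omit all operations applied to the empty graph, including unions with it. Each node of $\phi$ has been replaced by at most five nodes. The graphs $G_t$ and the status of all classes can be computed in polynomial time. ∎

## 4 Networks

A *network* for $G$ is a digraph $D$ with $V(G)\subseteq V(D)$ that has the two properties below. We call its other vertices *gates*. A *route* is a directed walk with at least one arc whose ends lie in $V(G)$ and whose inner vertices are gates.

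1. The gates induce an acyclic digraph.
2. For all $u,v\in V(G)$, there is a route from $u$ to $v$ if and only if $uv\in E(G)$.

In particular, every route is a path. The network is *unambiguous* if there is at most one route from any $u$ to any $v$.

A *layout* places the vertices of $D$ at the nodes of a rooted tree, so that the ends of every arc lie at equal or adjacent nodes. The *bag* $B_t$ of a node $t$ consists of the vertices placed at $t$, their incident arcs, and their neighbors. The *width* of the layout is the largest size of a bag.

**Lemma 4.** *From a fuse-$k$-expression $\phi$ of $G$, one can compute in polynomial time an unambiguous network for $G$ with a layout of width $O(k)$ on the tree $\phi$.*

**Proof.** Every vertex of every $G_t$ ends up, possibly after fusions, as a vertex of $G$. For a class $c$, let its *image* $L(c)\subseteq V(G)$ be the set in which its members end up. Images can only grow when passing to a successor.

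For $v\in V(G)$, let its *origin* $o_v$ be the class in which $v$ is created, by an introduction or a fusion. The origins are exactly the settled classes that lie at a leaf or are fuse classes. There are thus three kinds of classes.

- (a) An origin $o_v$ has image $\{v\}$. Its predecessor, if any, is pending.
- (b) A pending class has image $\{v\}$, where $o_v$ is the last fuse class following it. Its successor has the same image, and its predecessors are pending.
- (c) Any other class has settled predecessors, and its image is the union of theirs.

*Step 1: a forest that encodes the images.* Connect every class to its successor by an arc. Direct the arc towards the successor if the class is settled, and away from the successor if the class is pending. The result is an oriented forest $F$.

By (a)–(c), the origins are the sources of $F$, and the image of any other class is the union of the images of its in-neighbors. Induction along a topological order gives
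$$v\in L(c)\iff F\text{ has a directed path from }o_v\text{ to }c. \tag{1}$$
This path is unique because $F$ is a forest.

*Step 2: creating every edge once.* Let $a$ and $a'$ be classes at nodes $s$ and $t$, where $t$ is not a proper descendant of $s$. We claim:
$$\text{if } L(a)\cap L(a')\ne\emptyset,\text{ then } |L(a)|=1\text{ or }a'\text{ equals or follows }a. \tag{2}$$
In either case $L(a)\subseteq L(a')$.

To prove (2), let $v$ be in both images. By (b) we may assume that $a$ is settled. Then, by (a) and (c), $a$ equals or follows $o_v$. If $a'$ were pending, $o_v$ would follow it, and $t$ would be a proper descendant of $s$. So $a'$ is settled and also equals or follows $o_v$. It cannot come before $a$ on this chain of successors, which proves (2).

Consider a join-node $t$ that joins two classes $a$ and $b$. By (2), their images are either disjoint or the same single vertex. In the latter case $t$ contributes no edge to $G$, and we ignore it. We also ignore joins with an unused label. Each remaining join contributes
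$$E_t=\{uv: u\in L(a),\ v\in L(b)\},$$
and $E(G)$ is the union of these sets.

Suppose that $E_s$ and $E_t$ share an edge. By symmetry, assume that $t$ is not a proper descendant of $s$. Applying (2) at both ends of the shared edge gives $E_s\subseteq E_t$. The distinct inclusion-maximal sets $E_t$ therefore partition $E(G)$. We *keep* one join-node for each of them.

*Step 3: the network.* Take $F$ and a copy $\bar F$ with all arcs reversed. For every $v$, identify $o_v$ and its copy with $v$. For every kept join with classes $a$ and $b$, add the arcs $a\to\bar b$ and $b\to\bar a$. These arcs connect gates, since no origin lies at a join-node. They all lead from $F$ to $\bar F$, so the gates induce an acyclic digraph.

The vertices of $G$ are sources in $F$ and sinks in $\bar F$. A route from $u$ to $v$ thus consists of a path in $F$, one added arc $a\to\bar b$, and a path in $\bar F$. By (1), a given added arc lies on exactly one such route if $u\in L(a)$ and $v\in L(b)$, and on none otherwise. By Step 2, there is exactly one route from $u$ to $v$ if $uv\in E(G)$, and none otherwise.

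Place each class $(t,i)$ and its copy at $t$. Each node receives at most $2k$ vertices, each incident with at most four arcs, so the width is $O(k)$. ∎

A *local program* on a network assigns a constant number of variables, with values in $[n^2]_0$, to every vertex and every arc. Each vertex $z$ has a cost in $\mathbb Z\cup\{\infty\}$. This cost is computable in polynomial time from the variables of $z$, its incident arcs, and its neighbors. Constraints on these variables are expressed by the cost $\infty$. The next lemma is standard dynamic programming [4].

**Lemma 5.** *Given a layout of width $w$ on a tree $T$, the minimum total cost of a local program can be computed in time $n^{O(w)}|T|$.*

**Proof.** A vertex placed at $t$ belongs to $B_t$, and otherwise only to bags of neighbors of $t$. An arc belongs only to the bags of the nodes where its ends lie. So the bags containing any given variable form a subtree.

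For an assignment $\alpha$ to the variables of $B_t$, let $\mathrm{cost}_t(\alpha)$ be the total cost of the vertices placed at $t$. Let $\mathrm{opt}_t(\alpha)$ be the least total cost of the vertices placed in the subtree of $t$, over all extensions of $\alpha$. The subtree property gives
$$\mathrm{opt}_t(\alpha)=\mathrm{cost}_t(\alpha)+\sum_{s\text{ child of }t}\min\{\mathrm{opt}_s(\beta):\beta\text{ agrees with }\alpha\text{ on }B_s\cap B_t\}.$$
There are $n^{O(w)}$ assignments per bag, and the answer is the least value at the root. ∎

## 5 Algorithms Parameterized by Fusion-Width

By Lemmas 4 and 5, Theorem 3 follows once each of its problems is written as a local program. Throughout, $v$ denotes a vertex of $G$, $g$ a gate, and $z$ any vertex of the network.

### 5.1 Max Cut

We seek a set $X\subseteq V(G)$ with as many edges as possible to $V(G)\setminus X$. Take an unambiguous network and delete all gates that lie on no route. A vertex of $G$ now has at most one path through gates to any given gate, since two such paths would extend to two routes with the same ends. The program is
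$$\text{maximize }\sum_{v}(1-x_v)\sum_{z\to v}x_z\qquad\text{subject to}\qquad x_v\in\{0,1\},\qquad x_g=\sum_{z\to g}x_z .$$
The cost of $v$ is the negative of its term in the objective.

For any choice of $X=\{v:x_v=1\}$, the gate equations have a unique solution: $x_g$ is the number of paths through gates from $X$ to $g$. This number is at most $n$, so it is within range. The objective counts the routes from $X$ to $V(G)\setminus X$, and there is exactly one for every edge of the cut. ∎

### 5.2 Edge Dominating Set

We seek a smallest set $S\subseteq E(G)$ such that every edge has an end in $V(S)$, the set of ends of edges in $S$.

A *flow* is a map $f$ from the arcs to $[n^2]_0$ whose inflow $\mathrm{in}_f(g)$ equals its outflow $\mathrm{out}_f(g)$ at every gate. Being a flow is a local constraint.

**Observation 6.** *Every flow is a sum of routes.*

Indeed, extend an arc of positive value in both directions along arcs of positive value. Since the gates are acyclic, both ends reach $V(G)$. Subtract this route and repeat.

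The program has a flow $f$ and variables $x_z\in\{0,1\}$. It minimizes $\sum_v\mathrm{out}_f(v)$ subject to:

1. $x_v=1$ if and only if $\mathrm{in}_f(v)+\mathrm{out}_f(v)=0$;
2. $x_g=1$ if and only if $x_z=1$ for some arc $z\to g$;
3. $x_zx_v=0$ for every arc $z\to v$.

Write $f$ as a sum of routes, and let $S$ be the set of edges they represent. The objective is the number of these routes, which is at least $|S|$. Constraints 1 and 2 determine $x$: it marks $X=V(G)\setminus V(S)$ and the gates reachable from $X$ through gates. Constraint 3 then says that no route has both ends in $X$, that is, that $S$ is an edge dominating set.

Conversely, a minimum edge dominating set $S$ has at most $n$ edges, since any maximal matching is edge dominating. Summing one route for each edge of $S$ gives a feasible flow of cost $|S|$. ∎

### 5.3 Hamiltonian Cycle

Assume $n\ge3$ and fix $r\in V(G)$. The program asks for two flows $f$ and $f'$ such that:

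1. $\mathrm{in}_f(v)=\mathrm{out}_f(v)=1$ for every $v\in V(G)$;
2. $\mathrm{in}_{f'}(v)-\mathrm{out}_{f'}(v)=1$ for every $v\in V(G)\setminus\{r\}$;
3. $f'$ vanishes on every arc on which $f$ vanishes.

Suppose that $v_1v_2\dots v_nv_1$ is a Hamiltonian cycle with $v_1=r$. Let $R_j$ be a route from $v_j$ to the next vertex of the cycle. Then $f=\sum_jR_j$ and $f'=\sum_j(n-j)R_j$ have values at most $n^2$ and satisfy the constraints.

Conversely, let $f$ and $f'$ be feasible. Form a directed multigraph with $f(e)$ copies of every arc $e$, and let $Z$ be the set of its vertices that are not reachable from $r$. By constraint 3, no arc with positive $f'$ enters $Z$. Hence
$$|Z\cap V(G)|=\sum_{z\in Z}\bigl(\mathrm{in}_{f'}(z)-\mathrm{out}_{f'}(z)\bigr)\le0,$$
so all of $V(G)$ lies in the component of $r$.

In-degree equals out-degree at every vertex of the multigraph, so this component has a directed Euler tour. By constraint 1, the tour visits every vertex of $G$ exactly once. These visits cut it into routes, so consecutively visited vertices are adjacent in $G$. They form a Hamiltonian cycle. ∎

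This completes the proof of Theorem 3.

**Remark 7.** Sections 5.2 and 5.3 do not use unambiguity, so they also apply to multi-$k$-expressions. In that case, let $F$ consist of $V(G)$ and all pairs $(t,i)$. Add an arc $v\to(t,i)$ if $t$ introduces $v$ with label $i$. Add an arc $(t,i)\to(p,j)$ if the parent $p$ of $t$ passes label $i$ on to $j$. This means $j\in S$ if $p$ is a $\rho_{i\to S}$-node, and $j=i$ otherwise. Then $v$ reaches $(t,i)$ exactly if $v\in U_t(i)$. Step 3 of Lemma 4, with all joins kept, gives a network with a layout of width $O(k)$. This yields the two $n^{O(k)}$ bounds of [2].

## 6 Algorithms Parameterized by Multi-Clique-Width

Fix a graph $H$ with at least one edge, possibly with loops, on a set $C$ of *colors*. For $X\subseteq C$, let $N(X)$ be the set of colors adjacent to every color in $X$. The *signature sets* [17] of $H$ form the family
$$\mathcal S=\{N(X):\emptyset\ne X\subseteq C\}\setminus\{\emptyset\}.$$
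Since $N(X)\cap N(Y)=N(X\cup Y)$, the family $\mathcal S\cup\{\emptyset\}$ is closed under intersection.

Give each pair $(v,c)\in V(G)\times C$ a weight $\mu(v,c)$ that is a signed monomial of polynomially bounded degree in $\mathbb Z[x,y]$. Define
$$Z(G)=\sum_h\prod_{v}\mu(v,h(v)),$$
where $h$ ranges over the homomorphisms from $G$ to $H$, that is, the maps $V(G)\to C$ that send edges to edges.

**Lemma 8.** *Given a multi-$k$-expression of $G$, one can compute $Z(G)$ in time $O^*(|\mathcal S|^k)$.*

**Proof.** For $\sigma\colon[k]\to2^C$, let $Z_t(\sigma)$ be the same sum for $G_t$, restricted to homomorphisms with $h(U_t(i))\subseteq\sigma(i)$ for all $i$. We want its value at the root for $\sigma\equiv C$. An empty intersection below means $C$.

*Introduce $v\langle S\rangle$.* Here $Z_t(\sigma)$ is the sum of $\mu(v,c)$ over $c\in\bigcap_{i\in S}\sigma(i)$.

*Union.* Here $Z_t(\sigma)$ is the product of the values of the two children at $\sigma$.

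*Relabel $\rho_{i\to S}$.* Here $Z_t(\sigma)=Z_{t'}(\sigma')$, where $\sigma'$ arises from $\sigma$ by replacing $\sigma(i)$ with $\bigcap_{j\in S}\sigma(j)$.

*Join $\eta_{i,j}$.* If $U_t(i)$ or $U_t(j)$ is empty, then $Z_t=Z_{t'}$. Otherwise, a homomorphism $h$ of $G_{t'}$ respects the edges of the join if and only if
$$h(U_t(i))\subseteq A\quad\text{and}\quad h(U_t(j))\subseteq N(A)\qquad\text{for some }A\in\mathcal S.$$
Sufficiency is clear, and for necessity take $A=N(h(U_t(j)))$. Inclusion–exclusion over the choice of $A$ gives
$$Z_t(\sigma)=\sum_{\emptyset\ne\mathcal A\subseteq\mathcal S}(-1)^{|\mathcal A|+1}Z_{t'}(\sigma_{\mathcal A}).$$
Here $\sigma_{\mathcal A}$ arises from $\sigma$ by intersecting $\sigma(i)$ with every $A\in\mathcal A$, and $\sigma(j)$ with every $N(A)$ for $A\in\mathcal A$. The sum has a constant number of terms.

We evaluate these recurrences recursively from the root. For every $t$ and $i$, either $\sigma(i)=C$ in all calls at $t$, or $\sigma(i)\in\mathcal S\cup\{\emptyset\}$ in all calls at $t$. This follows by induction from the root, because $\mathcal S\cup\{\emptyset\}$ is closed under intersection.

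If $U_t(i)=\emptyset$, then $\sigma(i)$ is irrelevant. If $U_t(i)\neq\emptyset$ and $\sigma(i)=\emptyset$, we return $0$ at once. We store every other result under the restriction of $\sigma$ to the labels in use, and reuse it in later calls. Each node is then evaluated at most $|\mathcal S|^k$ times. All values are polynomials of polynomially bounded degree with coefficients of $O(n)$ bits. ∎

### 6.1 Dominating Set

Let $H$ be the star with center $\mathsf A$ and leaves $\mathsf L,\mathsf F$, with a loop at every color. Its four signature sets are $C$, $\{\mathsf A\}$, $\{\mathsf A,\mathsf L\}$, and $\{\mathsf A,\mathsf F\}$. Give $\mathsf L,\mathsf F,\mathsf A$ the weights $x,-1,1$.

Fix the set $X$ of vertices colored $\mathsf L$. A vertex outside $X$ with a neighbor in $X$ must be colored $\mathsf A$. Every undominated vertex chooses freely between $\mathsf A$ and $\mathsf F$, which contributes a factor $1-1=0$. So $Z(G)=\sum_Xx^{|X|}$ over the dominating sets $X$, and its least exponent is the answer. ∎

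### 6.2 Chromatic Number

This is the one problem for which we do not use Lemma 8. We test each $q\in[n]$. The *profile* of a proper $q$-coloring of $G_t$ is a multiset of $q$ subsets of $[k]$. For each color it contains the set of all labels held by vertices of that color, which may be empty. There are at most $(n+1)^{2^k}$ profiles, and we compute those that occur at each node.

- At $v\langle S\rangle$, the only profile consists of $S$ and $q-1$ empty sets.
- At a relabel, apply the operation to every set of every profile.
- At $\eta_{i,j}$, discard the profiles containing a superset of $\{i,j\}$. No vertex holds both labels, so these belong exactly to the colorings that become improper.
- At a union, the colors of one side may be permuted freely. So enumerate the at most $(n+1)^{4^k}$ multisets of $q$ pairs $(S_1,S_2)$ of label sets. Whenever the sets $S_1$ form a profile of the first child and the sets $S_2$ form a profile of the second, record the multiset of the unions $S_1\cup S_2$.

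The graph is $q$-colorable exactly if the root has a profile. The running time is $n^{2^{O(k)}}$. ∎

### 6.3 $q$-Coloring

Let $H=K_q$ with all weights $1$. Then $Z(G)$ counts the proper $q$-colorings. The signature sets are the $2^q-2$ nonempty proper subsets of $C$. ∎

### 6.4 Connected Vertex Cover and Connected Dominating Set

We seek a smallest vertex cover, respectively dominating set, that induces a connected subgraph. We may assume that $G$ has an edge. Choose $\omega(v)\in[2n]$ uniformly and independently for all $v$. At a vertex $v$, give the colors $\mathsf L$ and $\mathsf R$ the weight $xy^{\omega(v)}$, give $\mathsf F$ the weight $-1$, and give the other colors the weight $1$. Let $X$ denote the set of vertices colored $\mathsf L$ or $\mathsf R$.

- For Connected Vertex Cover, let $H$ be the path $\mathsf L-\mathsf O-\mathsf R$ with loops at $\mathsf L$ and $\mathsf R$. Its signature sets are the six sets of one or two colors. As $\mathsf O$ has no loop, the sets $X$ that occur are exactly the vertex covers.
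- For Connected Dominating Set, add a third looped leaf $\mathsf R$ to the star of Section 6.1. This adds the fifth signature set $\{\mathsf A,\mathsf R\}$. As before, the sets $X$ that are not dominating contribute zero.

In both cases $\mathsf L$ and $\mathsf R$ have loops and are nonadjacent, so each component of $G[X]$ freely chooses one of the two. Writing $\mathrm{cc}(X)$ for the number of these components, we get
$$Z(G)=\sum_X2^{\mathrm{cc}(X)}x^{|X|}y^{\omega(X)},$$
where $X$ ranges over the vertex covers, respectively the dominating sets. Modulo $4$, the coefficient of $x^ay^b$ is twice the number of connected solutions of size $a$ and weight $b$. We report the least $a$ for which such a coefficient is not divisible by $4$, if there is one. Any reported value is the size of a connected solution.

The Isolation Lemma [24] states that, for weights chosen as above, a nonempty family of subsets of an $n$-element set has a unique lightest member with probability at least $1/2$. Apply it to the connected solutions of minimum size. If there are any, we report the optimum with probability at least $1/2$. ∎

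This completes the proof of Theorem 2.

## 7 Conclusion

The distinction between pending and settled classes is all that is needed to handle fusion. Recording adjacency to pending classes gives $\mathrm{mcw}\le\mathrm{fw}+1$. Reversing the arcs at pending classes gives an unambiguous network.

The networks also show where the two parameters differ. Both kinds of expression yield networks of width $O(k)$, which suffice for Hamiltonian Cycle and Edge Dominating Set. Max Cut also needs unambiguity. By the lower bound in [2], under ETH an unambiguous network of width $O(k)$ cannot be computed from a multi-$k$-expression in polynomial time. Our proofs leave open whether the additive one in Theorem 1 is necessary.
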